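\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bfseries Renormalization of noncommutative Yang-Mills theories:\\[0.5ex]
Graphs of arbitrary genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a ribbon graph of massless Yang-Mills theory on noncommutative $\mathbb{R}^4$, of any loop order and any genus, is renormalized by local counterterms if it has no gluon two- or three-point subgraph with legs on several boundaries. Such subgraphs are also allowed when one of their boundaries carries a single external leg, so that all graphs of genus zero are covered. The counterterms are the planar ones and a gluon mass term. Only the subgraphs that carry the known quadratic and linear infrared poles can therefore obstruct renormalization. Logarithmic UV/IR mixing never does.
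\end{abstract}

\section{Introduction}

When the coordinates of space-time do not commute, the vertices of a field theory acquire momentum dependent phases. In a planar graph these phases factor out of the loop integrals \cite{filk}, and Yang-Mills theory has the familiar one-loop divergences \cite{martin,torus}. In a non planar graph they damp the integrals, but the damping fails at small momenta. An ultraviolet divergence then returns as an infrared singularity, which may be integrated over in a larger graph \cite{mrs}.

Grosse, Krajewski and Wulkenhaar \cite{gkw} suggested that this mixing is harmless when it is only logarithmic. They tested the idea on the graphs obtained by inserting the one-loop ghost self-energy repeatedly into itself, and renormalized these by local counterterms. The graphs in question have no overlapping divergences, no vertex corrections and no gluon self-interaction. They also conjectured that the whole model is renormalizable. This expectation meets a serious obstacle: the non planar gluon two- and three-point functions have quadratic and linear poles at one loop \cite{hayakawa,mst}.

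The most general later result on individual graphs is the convergence theorem of Chepelev and Roiban \cite{cr1,cr2}. It applies to graphs of any genus, but it needs massive propagators and concerns unsubtracted integrals. Counterterms are treated there by diagrammatic arguments. Complete renormalization proofs exist for scalar models with a modified propagator \cite{gw,gmrt}, and a BPHZ scheme with non local subtractions has been tested at low orders \cite{blaschke}. We know of no theorem which says, beyond the family of \cite{gkw}, which non planar graphs of the massless gauge theory can be renormalized locally to all orders.

We prove here that all of them can, apart from those in which the momentum of a gluon two- or three-point pole is integrated over. The number of loops, handles and external legs is arbitrary, divergences may overlap, and the result holds in every covariant gauge and for every $\theta\neq0$. For planar graphs it reduces to a massless BPHZ theorem of the kind proved in \cite{lowenstein}.

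The proof turns the renormalized Schwinger integrand into a rational function whose behavior can be checked one scaling limit at a time. Brown and Kreimer \cite{bk} use this principle in commutative theories. To apply it here we refine Hepp's sectors \cite{hepp}, using the positivity of the noncommutative Symanzik polynomials \cite{krtw} and a form of Bouchet's greedy argument \cite{bouchet}. Each limit is then analyzed with Wilsonian effective vertices, in the spirit of \cite{polchinski}.

Section 2 describes the graphs and states the theorem. Section 3 treats graphs whose lines have a single scale, and Section 4 contains the induction. A property of determinants is proved in the Appendix.

\section{Non planar diagrams and their small momentum singularities}

We work on euclidean $\mathbb{R}^4$. Plane waves multiply as $U(k)U(l)=e^{i\theta(k,l)}U(k+l)$, where $\theta(k,l)=k\cdot\theta l$ and $\theta$ is any nonzero real antisymmetric matrix. The Feynman rules \cite{martin,torus} are those of ordinary Yang-Mills theory, with sines in place of structure constants. Expanding the sines writes each Feynman graph as a finite sum of ribbon graphs. A ribbon vertex with cyclically ordered incoming momenta $q_1,\dots,q_n$ carries an $O(4)$ covariant homogeneous polynomial times
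\[
V(q)=\exp\Big(i\sum_{a<b}\theta(q_a,q_b)\Big).
\]

We move the antighost momentum from the ghost vertex to the adjacent ghost line. Up to constant factors, the gluon and ghost propagators are then $\int_0^\infty C_e(q;t)\,dt/t$ with
\begin{equation}
C_e=t\big(\delta_{\mu\nu}-(1-\alpha)\,t\,q_\mu q_\nu\big)e^{-tq^2}
\qquad\text{and}\qquad
C_e=t\,q_\mu e^{-tq^2},
\end{equation}
where $\alpha$ is the gauge parameter. They scale as
\begin{equation}
C_e(q;\tau^2t)=\tau^{-d_e}C_e(\tau q;t),\label{scale}
\end{equation}
with $d_e=-2$ for gluons and $d_e=-1$ for ghosts.

Give dimension $1$ to a gluon half-line and $3/2$ to a ghost half-line. Then $4+d_e$ is the total dimension of the two ends of $e$. For a vertex or a connected graph $\gamma$, let $\omega(\gamma)$ be $4$ minus the total dimension of its legs. For a vertex this is the degree of its polynomial. For a graph with $L$ loops it is the degree of divergence,
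\[
\omega(\gamma)=4L+\sum_e d_e+\sum_v\omega(v).
\]

Throughout, $G$ is a one-particle irreducible (1PI) ribbon graph with at least two legs. A \emph{subgraph} is a nonempty 1PI set of lines together with their endpoints, $G$ itself included. Its legs are all the other half-lines at these vertices, and there are at least two of them. The subgraphs with $\omega\geq0$ are the gluon self-energy ($\omega=2$), the three-gluon vertex and the ghost self-energy ($\omega=1$), and the four-gluon and ghost-gluon vertices ($\omega=0$).

A \emph{boundary} of $\gamma$ is a face that carries legs. We write $P_\beta$ for the total momentum entering the boundary $\beta$, and $g(\gamma)$ for the genus. Adapting the terms of \cite{gkw}, we call a graph with one boundary \emph{planar} if $g=0$ and of \emph{type I} if $g>0$. Any graph with several boundaries is of \emph{type E}. We use the following standard properties of the product $e^{i\phi}$ of the vertex phases \cite{filk,mrs,cr1,cr2}.

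\begin{itemize}
\item[(P1)] In terms of loop momenta $k_i$ and external momenta $p$,
\[
\phi=\sum J_{ij}\theta(k_i,k_j)+\sum\theta(k_i,b_i)+\phi_0(p).
\]
Here $J$ is antisymmetric of rank $2g$, the $b_i$ are linear combinations of the external momenta, and $\phi_0$ is a linear combination of the $\theta(p_a,p_b)$.
\item[(P2)] Adding a momentum $l$ that circulates along the boundary $\beta$ changes $\phi$ by $\pm2\theta(l,P_\beta)$.
\item[(P3)] If there is one boundary, routing the external momenta along it gives $b_i=0$ and $e^{i\phi_0}=V(p)$. If $g=0$ and all $P_\beta$ vanish, $e^{i\phi}$ is the product of the factors $V$ of the boundaries.
\end{itemize}
Contracting a subgraph $\delta$ with one boundary to a ribbon vertex preserves the boundaries of the surrounding graph and lowers its genus by $g(\delta)$.

The poles of \cite{hayakawa,mst} behave as $|\theta P_\beta|^{-2}$ and $|\theta P_\beta|^{-1}$. They occur in the following subgraphs.

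\begin{definition}
A subgraph is \emph{singular} if it is a gluon self-energy or a three-gluon vertex of type E. The graph $G$ is \emph{admissible} if every singular subgraph has a boundary whose only leg is an external leg of $G$.
\end{definition}

In particular, a graph without singular subgraphs is admissible. Nothing is required of the other type E subgraphs, of which there may be any number in any position.

Let $G$ be admissible, and choose such a leg $a(\delta)$ for each singular $\delta$. For a subgraph $\gamma$, put
\[
w_\gamma=\prod_a|\theta p_a|^4,
\]
where $a$ runs over the distinct legs $a(\delta)$ with $\delta\subseteq\gamma$. An empty product is $1$. Each of these legs is also alone on a boundary of $\gamma$. Hence $w_\gamma=1$ if $\gamma$ has one boundary, and also if $\gamma$ has no external gluon leg of $G$. The product of the weights of vertex-disjoint subgraphs of $\gamma$ divides $w_\gamma$.

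We now define the subtractions. The space $\cL_\gamma$ of counterterms for $\gamma$ is spanned by
\begin{itemize}
\item[(i)] $V(p)$ times the homogeneous polynomials of degree $\omega(\gamma)$, if $\gamma$ is planar and $\omega(\gamma)\geq0$;
\item[(ii)] the constants, if $\gamma$ is a gluon self-energy with one boundary.
\end{itemize}
Tensor indices are understood, and $\cL_\gamma=0$ if neither case applies. These counterterms are \emph{local}: each is the integral of a star product of fields and their derivatives, of dimension at most four.

On functions of the external momenta we use the norm
\[
\|f\|^2=\int_{\sum p_a=0}|f(p)|^2\,e^{-\sum p_a^2}\,dp,
\]
which fixes the subtraction scale. Let $\pi_\gamma$ be the orthogonal projection onto the space (i), or zero if (i) does not apply. Put $T_\gamma f=f(0)+\pi_\gamma(f-f(0))$ in case (ii), and $T_\gamma=\pi_\gamma$ otherwise. Then $T_\gamma$ is a projection onto $\cL_\gamma$.

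Let $\sigma$ be a family of vertex-disjoint subgraphs of $\gamma$, possibly empty. We write $F_{\gamma/\sigma}[c]$ for the integral over loop momenta of the contracted graph, at fixed Schwinger parameters $t_e$, with the function $c_\delta$ at the vertex that replaces $\delta\in\sigma$. Bogoliubov's recursion reads
\begin{equation}
R_\gamma=\sum_\sigma F_{\gamma/\sigma}[c],\qquad
c_\gamma=-T_\gamma\sum_{\sigma\neq\{\gamma\}}F_{\gamma/\sigma}[c]\ \in\cL_\gamma .
\label{bog}
\end{equation}
It gives $T_\gamma R_\gamma=0$, and in case (ii) also $R_\gamma(0)=0$. For planar $\gamma$, (P3) shows that $c_\gamma/V$ is independent of $\theta$ and $O(4)$ covariant.

Restrict all Schwinger parameters to $\Lambda^{-2}\leq t_e\leq\lambda^{-2}$. Then
\[
A_G^{\lambda,\Lambda}=\int R_G\,\prod_e\frac{dt_e}{t_e}
\]
is the regularized graph plus its counterterm graphs, the counterterms being the local vertices $\int c_\gamma\prod_{e\in\gamma}dt_e/t_e$. If $G$ is itself a ghost self-energy of type E, we contract its open index with the external momentum, as the Feynman rules prescribe.

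\begin{theorem}
Let $\theta\neq0$, let $\alpha$ be arbitrary and let $G$ be admissible. Then
\begin{equation}
\|w_GR_G\|\leq\mathrm{const}\cdot\min_e\,\min(t_e,t_e^{-1})^{1/2}.
\label{main}
\end{equation}
Hence the renormalized Schwinger integral $A_G$ without cutoffs converges absolutely for almost all external momenta, and for every $s<1$
\[
\big\|w_G\big(A_G^{\lambda,\Lambda}-A_G\big)\big\|=O(\Lambda^{-s}+\lambda^{s})
\qquad(\Lambda\to\infty,\ \lambda\to0).
\]
At fixed $\Lambda$, every counterterm has a finite limit as $\lambda\to0$.
\end{theorem}

\section{A simple example. Calculation at a single scale}

Consider first the type E part of the one-loop ghost self-energy in Feynman gauge. With $t=t_1+t_2$ it is proportional to
\begin{align}
&\int d^4k\;t_1t_2\,(k+q)_\mu\,e^{-t_1k^2-t_2(k+q)^2+2i\theta(k,q)}\notag\\
&\qquad=\frac{\pi^2t_1t_2}{t^3}\,\big(t_1q+i\theta q\big)_\mu
\exp\Big(-\frac{t_1t_2\,q^2+|\theta q|^2}{t}\Big).
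\label{oneloop}
\end{align}
Multiply both parameters by $\tau^2$ and let $\tau\to0$. The first term stays bounded and tends to zero wherever $\theta q\neq0$. This is logarithmic mixing. The second term reaches the size $1/\tau$ and would give a linear pole, but the contraction with $q_\mu$ removes it. We shall find the same behavior at all orders.

Scalings of this kind are all that has to be examined. Fix the $t_e$, divide the lines of $G$ into \emph{hard}, \emph{medium} and \emph{soft} ones, and replace $t_e$ by $\tau^2t_e$, $t_e$ and $\tau^{-2}t_e$ respectively. We call the limit $\tau\to0$ a \emph{ray} if not all lines are medium.

\begin{lemma}\label{ray}
If $\|w_GR_G\|\to0$ along every ray, then \eqref{main} holds.
\end{lemma}

\begin{proof}
Every integral that enters $\|w_GR_G\|^2$, including those in the $T_\gamma$, is the integral of a polynomial against a Gaussian. The matrix of the Gaussian has the form $A\otimes1-iJ\otimes\theta$. Here $J$ is real antisymmetric and $A=M^TDM$, where $M$ is a constant matrix of full column rank and $D$ is diagonal with entries among the $t_e$ and $1$. If $\pm i\theta_1,\pm i\theta_2$ are the eigenvalues of $\theta$, its determinant is
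\[
\det(A+\theta_1J)^2\,\det(A+\theta_2J)^2 .
\]
So $\|w_GR_G\|^2$ and the coefficients of the $c_\gamma$ are rational functions of the $t_e$. Their denominators are products of determinants $\det(A+\theta_jJ)$.

Divide the parameter space into sectors by fixing an order $|\log t_{e_1}|\geq\dots\geq|\log t_{e_n}|$ and the signs of the logarithms. A sector is parametrized by $u\in(0,1]^n$ through
\[
t_{e_j}^{\pm1}=u_ju_{j+1}\cdots u_n .
\]
The Appendix shows that in every sector, for every real antisymmetric $J$,
\begin{equation}
\det(A+J)=u^{\nu}\,\Delta(u),\qquad \nu\in\mathbb{Z}^n,
\label{sector}
\end{equation}
with a polynomial $\Delta$ that is strictly positive on the closed cube $[0,1]^n$.

Thus $\|w_GR_G\|^2$ is a Laurent polynomial in $u$ divided by a polynomial without zeros on the cube. The limit $u_j\to0$, with the other $u_i$ fixed, is a ray. By hypothesis the Laurent polynomial therefore contains only strictly positive powers of each $u_j$. This gives $\|w_GR_G\|^2\leq\mathrm{const}\cdot u_1\cdots u_n$, and $u_1\cdots u_n=\min_e\min(t_e,t_e^{-1})$.
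\end{proof}

From now on a ray is fixed. For a function of momenta and $\tau$, we write $f=O(\tau^a)$ if $\tau^{-a}|f|$ is bounded by a polynomial in the momenta, uniformly for small $\tau$. The oscillations will be used through the next estimate and through integration by parts.

\begin{lemma}\label{gauss}
Let $Q$ be a positive definite quadratic form, $B$ a real quadratic form of rank $r$ and $N$ a polynomial. Then, uniformly in the real vector $b$,
\[
\Big|\int dk\;N(k)\,e^{-Q(k)+iB(k)/\tau^2+ib\cdot k}\Big|\leq\mathrm{const}\cdot\tau^r .
\]
\end{lemma}

\begin{proof}
Diagonalize $Q$ and $B$ simultaneously. For $z=1-iy$ with $y$ real, the integral $\int x^ne^{-zx^2+ibx}dx$ equals $\sqrt{\pi/z}\,e^{-b^2/4z}$ times a polynomial in $b/z$ and $1/z$. Since $|z|\geq1$ and $|e^{-b^2/4z}|=e^{-|b/2z|^2}$, its modulus is at most $\mathrm{const}\cdot|z|^{-1/2}$. Each nonzero eigenvalue of $B$ thus gives a factor $\tau$.
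\end{proof}

The first of our induction hypotheses is the following.
\begin{itemize}
\item[(a)] The coefficients of $c_\gamma$ are $O(1)$, except that the constant term of a planar gluon self-energy is $O(\tau^{-2})$.
\end{itemize}
Let $H_\gamma$ be the sum of the terms $F_{\gamma/\sigma}[c]$ with $\sigma\neq\{\gamma\}$ for which all lines of $\gamma/\sigma$ are hard.

\begin{lemma}\label{hard}
Suppose that {\rm(a)} holds for the proper subgraphs of $\gamma$. Then $H_\gamma=h_\gamma+r_\gamma$, where $h_\gamma\in\cL_\gamma$ obeys the bounds in {\rm(a)} and $w_\gamma r_\gamma=O(1)$. Moreover:
\begin{itemize}
\item $r_\gamma(p)\to0$, unless $\gamma$ is of type E, $\omega(\gamma)\geq0$ and all $\theta P_\beta$ vanish;
\item if $\gamma$ has four gluon legs, two on each of two boundaries, then at $P_\beta=0$ the function $r_\gamma$ tends to a constant tensor.
\end{itemize}
For a type E ghost self-energy of momentum $q$, these statements hold after a multiple of $(\theta q)_\mu$ has been dropped from $H_\gamma$.
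\end{lemma}

\begin{proof}
Write $\omega=\omega(\gamma)$ and rescale the loop momenta by $1/\tau$. By \eqref{scale}, a term of $H_\gamma$ becomes
\begin{equation}
F(p)=\tau^{-\omega}\int dk\;N(k,\tau p)\,e^{-Q(k,\tau p)}\,e^{i\phi(k/\tau,\,p)} .
\label{hardint}
\end{equation}
The form $Q\geq0$ is independent of $\tau$ and positive definite in $k$. The polynomial $N$ has parity $(-1)^\omega$. Each constant self-energy counterterm enters $N$ with an extra factor $\tau^2$, so the coefficients of $N$ are $O(1)$ by (a).

Put $\eta=1$ if $g(\gamma)=0$, and $\eta=\tau^2$ if $g(\gamma)>0$. We claim that
\begin{equation}
F=O(\eta\,\tau^{-\omega}).\label{eta}
\end{equation}
Only the case $g(\gamma)>0$ needs an argument. If $\gamma/\sigma$ has positive genus, $J\otimes\theta$ has rank at least $4$. After completing the square in $Q$, Lemma \ref{gauss} gives a factor $\tau^4$. Otherwise $\sigma$ contains a subgraph of positive genus. Its counterterm is zero or a constant of size $O(1)$, and so $N=O(\tau^2)$. This proves \eqref{eta}, which settles the case $\omega<0$. Let now $\omega\geq0$.

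\emph{One boundary.} By (P3), $F=V(p)\,\tau^{-\omega}f(\tau p)$, and derivatives of $f$ do not act on the phase. The proof of \eqref{eta} shows that they are all $O(\eta)$. Also $f$ has parity $(-1)^\omega$. In the Taylor expansion of $F/V$, the term of degree $\omega$ is therefore $O(\eta)$ and the remainder is $O(\tau^2)$. For $\omega=2$ there is in addition a constant term, which is $O(\eta\tau^{-2})$. We put the terms that belong to $\cL_\gamma$ into $h_\gamma$. What is left is $O(\tau^2)$.

\emph{Type E.} Here $h_\gamma=0$. By (P2), we may integrate by parts $m$ times in the momentum circulating along a boundary $\beta$. This gives
\begin{equation}
|\theta P_\beta|^m\,F=O(\tau^{m-\omega}),\label{ibp}
\end{equation}
so $F\to0$ wherever some $\theta P_\beta\neq0$. It remains to prove the uniform bound. For $\omega=0$ it follows from \eqref{eta}. For singular $\gamma$ it follows from \eqref{ibp} with $m=4$ and $P_\beta=p_{a(\gamma)}$. For a ghost self-energy of positive genus, \eqref{eta} gives $F=O(\tau)$.

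The last case is a ghost self-energy of genus zero. All its counterterms are planar, so $f_\mu(k,q)=N_\mu e^{-Q}$ is $O(4)$ covariant. By (P1) the phase is $\sum_i x_i\,k_i\cdot\theta q/\tau$ with real numbers $x_i$. Split
\[
f_\mu(k,\tau q)=f_\mu(k,0)+\big(f_\mu(k,\tau q)-f_\mu(k,0)\big).
\]
The first part integrates to a covariant function of the single vector $\theta q$, hence to a multiple of $(\theta q)_\mu$. We drop it. The second part and its $k$-derivatives are $O(\tau)$ in $L^1(dk)$. Its contribution to $F$ is thus $O(1)$, and one integration by parts shows that it tends to zero for $\theta q\neq0$.

Finally, consider two boundaries with two gluon legs each, at $P_\beta=0$. If $g>0$, then $F\to0$ by \eqref{eta}. If $g=0$, the phase equals $1$ by (P3). The coefficients of $N$ are bounded rational functions of $\tau$, so they converge, and \eqref{hardint} tends to a constant.
\end{proof}

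The open index of a type E ghost self-energy is always contracted with $q_\mu$, either by the adjacent ghost line or by our convention for $G$. Since $q\cdot\theta q=0$, the dropped term never contributes. We omit it in all that follows.

\section{Higher loop order calculation}

We now allow lines of all three kinds. Two partial sums of \eqref{bog} will serve as effective vertices:
\[
W_\gamma=\sum_{\substack{\gamma/\sigma\text{ has only}\\ \text{hard lines}}}F_{\gamma/\sigma}[c]=c_\gamma+H_\gamma,
\qquad
Y_\gamma=\sum_{\substack{\gamma/\sigma\text{ has}\\ \text{no soft line}}}F_{\gamma/\sigma}[c].
\]
They satisfy
\begin{align}
Y_\gamma&=\sum_{\substack{\gamma/\rho\text{ has no soft line}\\ \text{and no cycle of hard lines}}}F_{\gamma/\rho}[W]\;=:\;W_\gamma+X_\gamma,
\label{YW}\\[1ex]
R_\gamma&=\sum_{\substack{\text{every cycle of }\gamma/\rho\\ \text{contains a soft line}}}F_{\gamma/\rho}[Y]\;=:\;Y_\gamma+Z_\gamma .
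\label{RY}
\end{align}
Here $\rho$ runs over families of vertex-disjoint subgraphs, and the term $\rho=\{\gamma\}$ has been separated on the right. The functions $W_\delta$ and $Y_\delta$ include their phases, so they can be used as vertex functions for any number of boundaries.

To prove \eqref{YW}, take in $\gamma/\sigma$ the maximal 1PI sets of hard lines, together with the counterterm vertices not contained in them. These are vertex-disjoint, and their preimages in $\gamma$ form a family $\rho$ as in \eqref{YW}. Summing over all $\sigma$ that lead to the same $\rho$ produces $W_\delta$ at each $\delta\in\rho$. The same argument with the non soft lines gives \eqref{RY}.

We prove (a) and the following statements together, by induction on the number of lines of $\gamma\subseteq G$.
\begin{itemize}
\item[(b)] $W_\gamma=\ell_\gamma+r_\gamma$, with $\ell_\gamma\in\cL_\gamma$, $\ell_\gamma=O(1)$ and $r_\gamma$ as in Lemma \ref{hard}. Moreover $w_\gamma Y_\gamma=O(1)$.
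\item[(c)] If $w_\gamma=1$, then $Y_\gamma(\tau q)=O(\tau^{\omega(\gamma)})$.
\item[(d)] If $\gamma$ has a line that is not medium, then $\|w_\gamma R_\gamma\|\to0$.
\end{itemize}
Assume them for all proper subgraphs of $\gamma$.

\medskip\noindent\emph{Step 1: the terms $X_\gamma$ and $Z_\gamma$.}
In a term of $X_\gamma$, choose a spanning tree that contains all hard lines. Each loop momentum is then the momentum of a medium line and is damped by a Gaussian. The weighted vertices are $O(1)$ by (b), and each hard line is $O(\tau^2)$. Hence
\begin{equation}
w_\gamma X_\gamma=O(1).\label{X}
\end{equation}

In a term of $Z_\gamma$, the non soft lines of $\gamma/\rho$ form $n$ disjoint trees, where an isolated vertex counts as a tree. Let the first $m$ trees be those that carry legs of $\gamma$, and let $K_i$ be the total external momentum entering the $i$-th tree. Let $I$ be the number of soft lines, and $D_i$ the total dimension of the soft half-lines attached to the $i$-th tree. Since $\gamma/\rho$ is 1PI and has a soft line, $D_i\geq2$.

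Write the soft momenta as $\tau q'_e$. The loop integration gives $\tau^{4(I-n+1)}$. Each soft line gives $\tau^{d_e}$ times a polynomial and a Gaussian in $q'_e$. In a tree with $i>m$, all momenta are of order $\tau$ and all weights are $1$. By (c) its vertices are $O(\tau^{\omega(v)})$, and its lines are $O(1)$, hence $O(\tau^{d_e})$. So this tree is $O(\tau^{4-D_i})$. The trees with $i\leq m$ are $O(1)$ after multiplication by $w_\gamma$. Momentum conservation forces $|q'|\geq\mathrm{const}\cdot|K_i|/\tau$. The weighted term is therefore
\[
O(\tau^a)\,\exp\Big(-\mathrm{const}\sum_{i\leq m}K_i^2/\tau^2\Big),
\]
where, because $\sum_{\rm soft}(4+d_e)=\sum_iD_i$,
\[
a=4(I-n+1)+\sum_{\rm soft}d_e+\sum_{i>m}(4-D_i)=4+\sum_{i\leq m}(D_i-4).
\]
Among the $K_i$ there are $m-1$ independent momenta, so the Gaussian contributes $\tau^{2(m-1)}$ to the norm. The total exponent is $2+\sum_{i\leq m}(D_i-2)\geq2$, and
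\begin{equation}
\|w_\gamma Z_\gamma\|=O(\tau^2).\label{Z}
\end{equation}

If $\gamma$ is a gluon self-energy with one boundary, we also need the value at zero external momentum. There (c) applies to every tree, and the exponents add up to $\omega(\gamma)=2$. Thus $Z_\gamma(0)=O(\tau^2)$. Since $R_\gamma(0)=0$,
\begin{equation}
Y_\gamma(0)=-Z_\gamma(0)=O(\tau^2).\label{mass}
\end{equation}

\medskip\noindent\emph{Step 2: proof of {\rm(a)} and {\rm(b)}.}
By Lemma \ref{hard}, $W_\gamma=\ell_\gamma+r_\gamma$ with $\ell_\gamma=c_\gamma+h_\gamma\in\cL_\gamma$. If $\cL_\gamma\neq0$, then $w_\gamma=1$, and $T_\gamma R_\gamma=0$ can be solved for $\ell_\gamma$:
\[
\ell_\gamma=-T_\gamma(r_\gamma+X_\gamma+Z_\gamma).
\]
This is $O(1)$ by Lemma \ref{hard} and \eqref{X}--\eqref{mass}. Statement (a) follows from $c_\gamma=\ell_\gamma-h_\gamma$, and the bound on $Y_\gamma$ from \eqref{YW}.

\medskip\noindent\emph{Step 3: proof of {\rm(c)}.}
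For $\omega(\gamma)\leq0$ this is contained in (b). Let $\omega(\gamma)>0$ and $w_\gamma=1$, so that $\gamma$ is not singular. The missing powers of $\tau$ will come from parity.

Carrying out the Gaussian integrals in the definition of $Y_\gamma$ gives a finite sum of terms $N(p,\tau)\,e^{-E(p,\tau)}$. Here $N$ is a polynomial in $p$, and $E$ is a quadratic form with $\mathrm{Re}\,E\geq0$. All coefficients are rational functions of $\tau^2$, and $N$ has parity $(-1)^{\omega(\gamma)}$ in $p$. The term dropped in Lemma \ref{hard} has this form too.

To control $E$, choose a basis of cycles that begins with a basis of the cycles of hard lines, and rescale the momenta of the latter by $1/\tau$. The real part of the matrix of the Gaussian is then uniformly positive definite, so the inverse matrix is bounded. The terms of the exponent that are linear in the loop momenta have coefficients of size $|p|$ from the propagators, and of size at most $|p|/\tau$ from the phase. It follows that the coefficients of $q\mapsto E(\tau q,\tau)$ are bounded. Being rational, they are analytic at $\tau=0$.

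Consequently, for some integer $j$, the function $\tau^jY_\gamma(\tau q)$ is smooth in $\tau$ across $\tau=0$, and each of its $\tau$-derivatives is bounded by a polynomial in $q$. By (b) its first $j$ Taylor coefficients vanish. By Taylor's formula we may then take $j=0$. The smooth function $\tau\mapsto Y_\gamma(\tau q)$ has parity $(-1)^{\omega(\gamma)}$. If $\omega(\gamma)=1$, it is odd and hence $O(\tau)$.

If $\omega(\gamma)=2$, it is even, and we have to show that it vanishes at $\tau=0$. In this case $\gamma$ has one boundary. By (P3) the phase produces no linear term, so the coefficients of $E(p,\tau)$ are bounded without rescaling $p$. The same argument now shows that
\begin{equation}
Y_\gamma(p)\ \text{ is jointly smooth in $p$ and $\tau$, including }\tau=0.\label{smooth}
\end{equation}
Therefore $\lim Y_\gamma(\tau q)=\lim Y_\gamma(0)=0$ by \eqref{mass}, and (c) follows.

\medskip\noindent\emph{Step 4: proof of {\rm(d)}.}
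By \eqref{Z} it suffices to find the limit of \eqref{YW}. Terms in which $\gamma/\rho$ has a hard line are $O(\tau^2)$. In the other terms all lines are medium, and we insert $W_\delta=\ell_\delta+r_\delta$. The coefficients of $\ell_\delta$ are bounded rational functions of $\tau$, so they converge. The bounds in (b) allow dominated convergence, both in the loop integrals and in the norm.

A nonzero linear combination $P$ of loop and external momenta has $\theta P\neq0$ almost everywhere. By Lemma \ref{hard}, a term containing $r_\delta$ can therefore survive only if $\delta$ is of type E, $\omega(\delta)\geq0$, and all its boundary momenta vanish identically in $\gamma/\rho$.

To see when this happens, join the legs of $\gamma/\rho$ at an extra vertex $\infty$. The resulting graph has no bridge. Removing the vertex $\delta$ splits it into connected pieces, each attached to $\delta$ by at least two legs. Two legs leading to the same piece lie on a common cycle. Hence $P_\beta$ vanishes identically only if the legs on $\beta$ are all the legs of a union of pieces. Since $\omega(\delta)\geq0$, this leaves one possibility: $\delta$ has four gluon legs, two on each of two boundaries, and there are two pieces.

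The piece that does not contain $\infty$ forms, together with $\delta$, a gluon self-energy $\Pi$ with one boundary. No external momentum flows through that piece, and $r_\delta$ tends to a constant tensor. So this part of the graph tends to a constant, which is an element of $\cL_\Pi$. That such subgraphs only affect the mass counterterm was observed for scalar models in \cite[Section 4.1]{cr2}.

For each subgraph $\Pi$, let $m_\Pi\in\cL_\Pi$ be $\lim\ell_\Pi$ plus the sum of all constants that arise in this way with this $\Pi$. It depends only on $\Pi$ and the ray. In a given term, the subgraphs $\Pi$ are cut off from $\infty$ by single vertices, so they are nested or disjoint. Collecting the terms according to the maximal ones, we obtain in the weighted norm
\begin{equation}
\lim_{\tau\to0}R_\gamma=\sum_{\substack{\gamma/\rho\text{ has only}\\ \text{medium lines}}}F_{\gamma/\rho}[m].
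\label{limit}
\end{equation}

We include in the induction the assertion that $m_\delta=0$ whenever $\delta$ has a line that is not medium. If $\gamma$ has such a line, that line lies in some member of each $\rho$ in \eqref{limit}. All terms with $\rho\neq\{\gamma\}$ then vanish, and $\lim R_\gamma=m_\gamma\in\cL_\gamma$. The identity $T_\gamma R_\gamma=0$ passes to the limit. For $\pi_\gamma$ this follows from convergence in norm, and for the value at $p=0$ from \eqref{mass} and \eqref{smooth}. Hence $m_\gamma=T_\gamma m_\gamma=0$. This proves (d) and completes the induction.

\medskip\noindent\emph{End of the proof of the theorem.}
Statement (d) for $\gamma=G$ and Lemma \ref{ray} give \eqref{main}. In the variables $s_e=\log t_e$, the right hand side of \eqref{main} is a constant times $\exp(-\frac12\max_e|s_e|)$. This is integrable, and its integral over the region removed by the cutoffs is $O(\Lambda^{-s}+\lambda^s)$ for every $s<1$.

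On a ray of $\gamma$ without hard lines, all $H_\delta$ vanish, so $c_\gamma=\ell_\gamma\to m_\gamma=0$. In a sector, the cutoff $t_e\geq\Lambda^{-2}$ implies $u_j\geq\Lambda^{-2}$ whenever the ray $u_j\to0$ has a hard line. The argument of Lemma \ref{ray}, applied to the remaining $u_j$, bounds the coefficients of $c_\gamma$ by a $\Lambda$-dependent constant times $u_1\cdots u_n$. The counterterms therefore converge as $\lambda\to0$. \hfill$\square$

\medskip
Let us spell out three consequences. First, take an ordinary 1PI Feynman graph, with its full trigonometric vertices, that has no gluon self-energy or three-gluon subgraph. All its ribbon graphs are admissible, with $w_G=1$. It is thus renormalized by planar, $\theta$-independent counterterms for the ghost self-energy, the ghost-gluon vertex and the four-gluon vertex.

Second, this applies to a ghost line with any number of gluon lines attached to it at both ends, in any pattern. The graphs of \cite{gkw} are the patterns without crossings. By $O(4)$ covariance the self-energy counterterm is a multiple of the ghost kinetic term. A vertex graph has an odd number of vertices, so its mirror image has the opposite coefficient and the opposite cyclic order. The two counterterms combine into a multiple of the original commutator vertex. Two constants therefore renormalize this whole sector to all orders.

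Third, every graph of genus zero is admissible, whatever its number of boundaries. Indeed, a singular subgraph has at most three legs, so one of them is alone on a boundary. If that leg were part of an internal line of $G$, its momentum would depend on the loop momenta. By (P2) the matrix $J$ of $G$ would then be nonzero, and $g(G)>0$ by (P1). So planar counterterms suffice for the entire genus zero sector, including the type E gluon two- and three-point functions, away from $\theta p_a=0$. Since colour only multiplies a ribbon graph by a power of $N$ and one trace per boundary, the same holds for the gauge group $U(N)$.

The theorem does not assert that the full model is renormalizable, and some condition on singular subgraphs is to be expected. By power counting, the quadratic pole of \cite{hayakawa,mst} inserted into a line of momentum $q$ leads to $\int d^4q/|q|^6$, and a linear pole at each end leads to $\int d^4q/|q|^4$. We do not claim that every excluded graph diverges. Nor have we addressed the Slavnov-Taylor identities, which involve sums over admissible and excluded graphs alike. What is proved is that any graph that local counterterms fail to renormalize contains one of these two kinds of subgraph, with the momentum of its pole flowing in a loop.

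\section*{Appendix: Proof of Eq.\ (\ref{sector})}

After a linear change of variables and a permutation of the rows, we may assume that $M=\binom{1}{B}$ and $D=\mathrm{diag}(D_1,D_2)$. Taking a Schur complement gives
\[
\det(A+J)=\det D_2\cdot\det\begin{pmatrix}D_1+J&B^T\\-B&D_2^{-1}\end{pmatrix}.
\]
Up to a monomial we thus have to study $\det(X+K)$. Here $K$ is a constant real antisymmetric matrix, and $X$ is diagonal with entries $x_i$ of the form $t_e^{\pm1}$ or $1$. In terms of the principal submatrices $K_S$,
\begin{equation}
\det(X+K)=\sum_S\mathrm{Pf}(K_S)^2\prod_{i\notin S}x_i .\label{pf}
\end{equation}

Fix an interior point of the sector. Among the sets $S$ with $\mathrm{Pf}(K_S)\neq0$, choose one for which $\prod_{i\notin S}x_i$ is largest at that point. Write, in blocks corresponding to $S$ and its complement,
\[
K=\begin{pmatrix}a&b\\-b^T&d\end{pmatrix},\qquad
K'=\begin{pmatrix}a^{-1}&-a^{-1}b\\-b^Ta^{-1}&d+b^Ta^{-1}b\end{pmatrix}.
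\]
The matrix $K'$ is again antisymmetric. Put $x'_i=1/x_i$ for $i\in S$, and $x'_i=x_i$ otherwise. Block row and column operations give, for independent variables $x_i$,
\[
\det(X+K)=\det a\cdot\prod_{i\in S}x_i\cdot\det(X'+K').
\]
So the terms of \eqref{pf} correspond one to one to those of
\begin{equation}
\det(X'+K')=\prod_ix'_i\cdot\sum_{S'}\mathrm{Pf}(K'_{S'})^2\prod_{i\in S'}\frac1{x'_i},
\label{pf2}
\end{equation}
and the chosen set corresponds to $S'=\emptyset$.

If $K'_{ij}\neq0$, then $S'=\{i,j\}$ occurs in \eqref{pf2}. By our choice of $S$, we have $x'_ix'_j\geq1$ at the chosen point. Now $\log(x'_ix'_j)$ is a sum of at most two terms $\pm\log t_e$. It either vanishes identically or has a constant sign in the open sector, because the sector fixes the signs and the order of the $|\log t_e|$. Hence $1/(x'_ix'_j)\leq1$ throughout the sector. Being a Laurent monomial in $u$, it has only non-negative exponents.

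Finally, if $\mathrm{Pf}(K'_{S'})\neq0$, then $S'$ splits into pairs $\{i,j\}$ with $K'_{ij}\neq0$. The sum in \eqref{pf2} is therefore a polynomial in $u$ with non-negative coefficients and constant term at least $1$. It is strictly positive on $[0,1]^n$, which proves \eqref{sector}.

\end{document}
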